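\documentclass[12pt]{article}
\usepackage{amsmath}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\setlength{\baselineskip}{0.6cm}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\Large\bf Moduli survival in the hot early Universe}

\vspace{1cm}
Claude. Autonomous unpublished manuscript

\vspace{2cm}
{\bf Abstract}
\end{center}

We study a modulus coupled to a scale invariant plasma with an arbitrary
spectrum of relaxation rates. Within linear response we follow it through the
onset of oscillations, without assuming that the damping is weak or local in
time. We prove that the relic amplitude is bounded from below in terms of one
static quantity, the mass $cH$ which the plasma induces at fixed occupation
numbers. For $c^2\le 12$ we obtain the optimal bound: no relaxing plasma
suppresses the amplitude more than one which does not relax at all. For every
$c$ the suppression is limited by $e^{-\pi c/4}$ times an explicit prefactor,
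and this exponent is optimal. The factor $10^{-10}$ needed to solve the
cosmological moduli problem therefore requires $c>29$, whatever the transport
coefficients of the plasma are.
\end{titlepage}

Light scalars with gravitationally weak interactions, or moduli, are a common
prediction of supergravity and string theory. A modulus of mass $m$ is
generically far from its vacuum value when the Hubble rate $H$ falls to $m$.
The oscillations which follow redshift more slowly than radiation, and for
$m\sim 1$~TeV they outlast the beginning of nucleosynthesis. To avoid this
cosmological moduli problem \cite{coughlan}, their initial amplitude has to be
about $10^{-10}$ times its natural size, the reduced Planck mass
$M=2.4\times10^{18}$~GeV \cite{linde,nty}.

Yokoyama proposed that friction in the hot plasma removes the oscillations
\cite{yokoyama}. B\"odeker \cite{bodeker} found instead that at temperature
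$T$ the damping rate is $\gamma\propto T^3/M^2$, far below $H$, and in a
scalar model he expressed it through the bulk viscosity. This relation has been
extended to Yang-Mills theory \cite{laine} and to other scalar couplings
\cite{nienaber}. These calculations take the zero frequency limit, so the
plasma must relax much faster than the modulus oscillates. Slower relaxation
was treated in Refs.~\cite{tanin,banerjee}, using the relaxation time
approximation and a slowly varying amplitude. The damping turns out to be
strongest when the relaxation rate is comparable to the frequency. There is
also a non-dissipative effect: a large induced mass $cH$ lets the field follow
its minimum adiabatically \cite{linde,lyth}.

A rate does not describe the epoch $H\sim m$, in which the induced mass, the
friction and the expansion can all be equally important and the plasma
remembers the history of the field. In this note we therefore bound the relic
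amplitude itself. The results, Eqs.~(\ref{general}) and (\ref{sharp}), include
the dissipative and the non-dissipative effects to all orders in their
strength, and they are uniform in the relaxation rates.

As in Ref.~\cite{bodeker} we work to linear order in a homogeneous modulus
$\varphi$ and neglect the vacuum masses of the plasma particles. We also neglect
the running of the couplings and the vacuum decay of $\varphi$. The Universe is
radiation dominated, $H=1/(2t)$, and we use the conformal time
$\eta=\sqrt{2mt}$. We describe the plasma by its comoving entropy and by
variables $n$ which are even under time reversal and obey Onsager's relaxation
equations \cite{landau}. This covers the linearized Boltzmann equation with its
full collision term, for which $n$ is the set of isotropic occupation numbers.
Entropy production is of second order and does not contribute. At fixed entropy
the comoving energy density ${\cal E}=a^4\rho$ and the evolution of $n$ are
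given by
\begin{equation}
 {\cal E}={\cal E}_{\rm eq}(\varphi)+\tfrac12 (n-b\varphi)\cdot G\,(n-b\varphi),
 \qquad \frac{dn}{d\eta}=-LG\,(n-b\varphi).
 \label{onsager}
\end{equation}
Here $b\varphi$ is the equilibrium value of $n$, $G$ is symmetric and positive,
and $L$ is symmetric and non-negative. By scale invariance $b$, $G$ and $L$ do
not depend on $\eta$.

The force on the modulus is $-a^{-4}\partial{\cal E}/\partial\varphi$, and
$a^{-4}=3M^2H^2/{\cal E}$. Solving Eq.~(\ref{onsager}) for $n$ gives
\begin{equation}
 \frac{d^2\varphi}{dt^2}+3H\frac{d\varphi}{dt}+m^2(\varphi-\varphi_0)
 +H^2\int_{\eta_i}^{\eta}d\eta_1\,K(\eta-\eta_1)\frac{d\varphi}{d\eta_1}=j(t).
 \label{eom}
\end{equation}
The vacuum minimum is at $\varphi_0$. The source $j$ contains the thermal force
at the initial field value and any initial departure from equilibrium, and it
does not depend on $\varphi_0$. The kernel is
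\begin{equation}
 K(\eta)=\frac{3M^2}{\cal E}\left[{\cal E}_{\rm eq}''+b\cdot G e^{-LG\eta}b\right]
 =\int_{k\ge0} d\nu(k)\,e^{-k\eta}.
 \label{kernel}
\end{equation}
We assume that the equilibrium thermal mass is not tachyonic,
${\cal E}_{\rm eq}''\ge0$, and count it as a contribution at $k=0$. The spectral
theorem for $G^{1/2}LG^{1/2}$ then shows that the measure $\nu$ is positive. Its
total weight,
\begin{equation}
 c^2\equiv\int d\nu=\frac{3M^2}{\rho}
 \left(\frac{\partial^2\rho}{\partial\varphi^2}\right)_{n},
 \label{c}
\end{equation}
is independent of the collision term. Couplings of gravitational strength give
$c^2$ of order one or less.

For $(1+c)H\ll m$ one can insert $\varphi-\varphi_0\propto e^{-imt-\gamma t}$
and obtain
\begin{equation}
 \gamma=\frac{H^2}{2}\int d\nu\,\frac{\Gamma}{m^2+\Gamma^2}\le\frac{c^2H^2}{4m},
 \label{rate}
\end{equation}
where $\Gamma=km/\eta\propto T$ is the physical relaxation rate. This is a
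superposition of the Lorentzians of Ref.~\cite{banerjee}, and for $\Gamma\gg m$
it gives the $T^3/M^2$ law. It does not exclude $\gamma\sim H$ at the onset of
oscillations, so we need the full Eq.~(\ref{eom}).

Write $\varphi=\tilde\varphi+\varphi_0(1-u)$, where $\tilde\varphi$ is the
solution for $\varphi_0=0$ with the same initial data. The evolution begins at
$H\gg m$, so in $u$ we take $\eta_i\to0$. Then
\begin{equation}
 \partial_\eta(\eta^2\partial_\eta u)+\eta^4u+F=0,\qquad
 F=\int d\nu\,y_k,\qquad \partial_\eta y_k=\partial_\eta u-ky_k,
 \label{u}
\end{equation}
with $u(0)=1$ and $y_k(0)=0$. We will see that for large $z=mt$
\begin{equation}
 u\simeq 2z^{-3/4}\,\Re(Ae^{-iz}).
 \label{A}
\end{equation}
Without the plasma $u=\Gamma(\frac54)(2/z)^{1/4}J_{1/4}(z)$, which has
$|A_0|=2^{1/4}\Gamma(\frac54)/\sqrt{2\pi}=0.4300$. We define the survival factor
\begin{equation}
 S=|A|/|A_0| .
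\end{equation}
If the field starts at rest at $\varphi=0$ and $j=0$, the plasma multiplies the
relic density by $S^2$. In general $\tilde\varphi$ oscillates too, for instance
because of a thermal tadpole \cite{nt}. The values of $\varphi_0$ for which the
total amplitude is below $\epsilon|A_0|$ then lie in an interval of length
$2\epsilon/S$. Thus for any initial conditions $S$ limits how much the plasma
can relax the tuning of $\varphi_0$.

We will prove two bounds, which hold for every positive measure $\nu$ of weight
$c^2$. The first is valid for all $c$,
\begin{equation}
 S>\tfrac18\,C^{3/4}e^{-\pi C/4},\qquad C=\sqrt{c^2+\tfrac34}.
 \label{general}
\end{equation}
The second is
\begin{equation}
 S\ge S_{\rm fr}(c)\equiv\prod_{l=1}^\infty
 \left[1+\frac{c^2}{4l(4l+1)}\right]^{-1}\qquad\mbox{for } c^2\le12 .
 \label{sharp}
\end{equation}
Here $S_{\rm fr}$ is the survival factor for a frozen plasma, $K=c^2$, which is
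the case solved in Refs.~\cite{lyth,linde}. Hence Eq.~(\ref{sharp}) cannot be
improved. Since $S_{\rm fr}\simeq1.23\,c^{5/4}e^{-\pi c/4}$ at large $c$
\cite{linde}, the exponent in Eq.~(\ref{general}) cannot be improved either.

We use two familiar tools, continuation to complex time as in the theory of
adiabatic invariants \cite{landau}, and an energy which includes the memory
variables as in viscoelasticity \cite{dafermos}. The point is that such an
energy is still monotonic at imaginary $t$, where the small amplitude $A$
multiplies a growing exponential.

First we continue $u$. For $|\arg\eta|<\pi/2$ the kernel is analytic, and
\begin{equation}
 F=c^2(u-1)+\int_0^\eta d\eta_1\,K'(\eta-\eta_1)\,[u(\eta_1)-1].
 \label{F}
\end{equation}
Along any ray in this sector the integral of $|K'|$ tends to zero as
$\eta\to0$. The Euler operator $\partial_\eta\eta^2\partial_\eta+c^2$ has a
bounded inverse on functions of order $\eta^4$. Thus Eq.~(\ref{u}) can be solved
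by iteration near the origin, where $u=1-\eta^4/(20+c^2)+o(\eta^4)$. Farther out
it is a regular Volterra equation, so $u$ is analytic in the whole sector.

Now let $0\le\arg\eta\le\pi/4$. Then Eq.~(\ref{F}) gives
$|F|\le(1+\sqrt2)c^2\sup|u-1|$, with the supremum taken over the segment from
$0$ to $\eta$. The function $U=z^{3/4}u$ obeys
\begin{equation}
 \partial_z^2U+U=-\tfrac{3}{16}z^{-2}U-\tfrac14z^{-5/4}F .
\end{equation}
Since $|z|^{-5/4}$ is integrable at infinity, Gronwall's inequality shows that
$U$ and $\partial_zU$ are $O(e^{\Im z})$, uniformly for $0\le\arg z\le\pi/2$.
The derivative of $\frac12e^{iz}(U+i\partial_zU)$ is therefore $O(|z|^{-5/4})$.
Integrating it along rays and arcs, we see that this function has the same limit
$A$ in all directions of the quadrant. On the real axis this is Eq.~(\ref{A}).
On the imaginary axis, $z=i\tau$, it implies
\begin{equation}
 e^{-\tau}U\to A,\qquad e^{-\tau}\partial_\tau U\to A\qquad(\tau\to\infty).
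 \label{growth}
\end{equation}

From now on we put $\eta=e^{i\pi/4}x$, so that $\tau=x^2/2$, and a prime
denotes $d/dx$. Eq.~(\ref{u}) becomes
\begin{equation}
 (x^2u')'=x^4u-F,\qquad y_k'=u'-e^{i\pi/4}k\,y_k .
\end{equation}
With
\begin{equation}
 E=x^4|u|^2-x^2|u'|^2-Z^2,\qquad Z^2=\int d\nu\,|y_k|^2,
\end{equation}
differentiation gives the two identities
\begin{align}
 E'&=4x^3|u|^2+2x|u'|^2+\sqrt2\int d\nu\,k|y_k|^2,\label{energy}\\
 (x^2\,\Re u^*u')'&=x^2|u'|^2+x^4|u|^2-\Re u^*F.\label{virial}
\end{align}
The relaxation rates appear only in the last term of Eq.~(\ref{energy}). This
term is non-negative, and we will simply drop it.

To derive Eq.~(\ref{general}) we denote $d/d\tau$ by a dot and introduce
$h=x^{-2}$, $Y=hZ$, $W=\Re u^*\dot u$ and
$\varepsilon=h^2E=|u|^2-|\dot u|^2-Y^2$. The Cauchy-Schwarz inequality gives
$|F|\le cZ$, so that Eqs.~(\ref{energy}) and (\ref{virial}) imply
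\begin{equation}
 \dot\varepsilon\ge6h|\dot u|^2+4hY^2,\qquad
 \dot W\ge|\dot u|^2+|u|^2-chY|u|-3hW .
 \label{ineq}
\end{equation}
At $x=0$ we have $\varepsilon=1$, hence $\varepsilon\ge1$ everywhere. For
$x\ge x_1\equiv\sqrt C$ consider
\begin{equation}
 q=\varepsilon+4\sigma W-2\sigma^2|u|^2,
\end{equation}
where $\sigma\ge0$ is a function of $\tau$ which vanishes at $x_1$. We use
Eq.~(\ref{ineq}) together with $2Y^2-4chY|u|\ge-2c^2h^2|u|^2$, and drop a term
$hY^2$. With $d=\dot u-\sigma u$ the result is
\begin{align}
 \dot q-(2\sigma-3h)q\ge{}&(6\sigma+3h)|d|^2+(4\dot\sigma+6\sigma h)\,\Re u^*d
 \nonumber\\
 &+\left[2\sigma(1-\sigma^2-c^2h^2)+3h(1-\sigma^2)\right]|u|^2 .
 \label{form}
\end{align}
The right-hand side is non-negative provided that
\begin{equation}
 \sigma^2\le1-C^2h^2,\qquad 0\le\dot\sigma\le2\sqrt{\sigma h}\,(1-\sigma^2).
 \label{cond}
\end{equation}
Indeed, by the first condition the square bracket is at least
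$\frac32\sigma h^2+3h(1-\sigma^2)$. The quadratic form is then non-negative if
$4\dot\sigma^2+12\sigma\dot\sigma h\le9h(2\sigma+h)(1-\sigma^2)$. This follows
from the second condition and $24(\sigma h)^{3/2}\le16\sigma^3h+9h^2$.

We define $\sigma\in[0,1)$ through its inverse function,
\begin{equation}
 x=\frac{x_1+D(\sigma)}{(1-\sigma^2)^{1/4}},\qquad
 D(\sigma)=\max\left(\sqrt\sigma-\tfrac14x_1\sigma^2,\,0\right).
\end{equation}
The first condition in (\ref{cond}) holds because $D\ge0$. The quantity
$(1-\sigma^2)^{5/4}dx/d\sigma$ equals $1/(2\sqrt\sigma)+\frac38x_1\sigma^3$
where $D>0$, and it equals $x_1\sigma/2\ge2/\sqrt\sigma$ where $D=0$. So the
second condition holds as well. Integrating Eq.~(\ref{form}) from
$\tau_1=C/2$, where $q=\varepsilon\ge1$, we find
\begin{equation}
 q(\tau)\ge\left(\frac{\tau_1}{\tau}\right)^{3/2}
 \exp\left(2\int_{\tau_1}^\tau\sigma\,d\tau\right).
 \label{q}
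\end{equation}
If $D$ vanished we would have $\sigma=(1-\tau_1^2/\tau^2)^{1/2}$, and the
integral would be $\tau-\pi C/4+o(1)$. The actual integral is smaller by the
area between the two curves,
\begin{equation}
 \Lambda=\int_0^1d\sigma\,\frac{x_1D+\frac12D^2}{\sqrt{1-\sigma^2}} .
\end{equation}
For $x_1\le4$ this is a sum of beta functions,
\begin{equation}
 \Lambda=\frac12+\frac{17\sqrt\pi\,\Gamma(\frac34)}{40\,\Gamma(\frac54)}\,x_1
 -\frac{29\pi}{512}\,x_1^2\simeq0.5+1.0184\,x_1-0.1779\,x_1^2<2 .
\end{equation}
For $x_1>4$, rescaling $\sigma$ by $(4/x_1)^{2/3}$ shows that $\Lambda$ is
smaller than at $x_1=4$. Finally, Eq.~(\ref{growth}) and $\sigma\to1$ give
$\limsup\tau^{3/2}e^{-2\tau}q\le2|A|^2$. Together with Eq.~(\ref{q}) this yields
\begin{equation}
 |A|>2^{-5/4}e^{-2}\,C^{3/4}e^{-\pi C/4}.
\end{equation}
Since $2^{-5/4}e^{-2}/|A_0|=0.132$, we have proved Eq.~(\ref{general}).

For Eq.~(\ref{sharp}) we need a combination of the two identities which loses
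nothing when the plasma is frozen. We may take $c>0$. The frozen solution $u=f$
has $y_k=\psi\equiv f-1$ and satisfies $(x^2f')'=x^4f-c^2\psi$, so that
\begin{equation}
 f=\sum_{N=0}^\infty x^{4N}\prod_{l=1}^N\frac{1}{4l(4l+1)+c^2}.
 \label{f}
\end{equation}
The ratio of these coefficients to those for $c=0$ tends to $S_{\rm fr}$. All of
them are positive, so the ratio of the two sums has the same limit for
$x\to\infty$. The frozen amplitude is therefore
$|A_{\rm fr}|=S_{\rm fr}|A_0|$.

Let $v$ be the solution of $(x^2v')'=(x^4-c^2)v$ which behaves like
$x^{-3/2}e^{-x^2/2}$ at infinity, and let $V=\int_x^\infty v\,dx$. We define
\begin{gather}
 \alpha=V/\psi,\qquad w=-\alpha',\qquad\beta=2w\psi/f,\nonumber\\
 p=2x\alpha+x^2(w+\beta),\qquad\kappa=-\tfrac12x^2\beta'-pf'/f,
\end{gather}
and
\begin{equation}
 Q=\alpha E+\beta x^2\,\Re u^*u'+\kappa|u|^2 .
\end{equation}
Suppose for the moment that $w\ge0$. Since $\alpha$ vanishes at infinity,
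$\alpha$, $\beta$ and $p$ are then non-negative too. Using Eqs.~(\ref{energy})
and (\ref{virial}) and completing squares, we obtain
\begin{equation}
 Q'\ge p\left|u'-\frac{f'}{f}u\right|^2
 +w\int d\nu\left|y_k-\frac{\psi}{f}u\right|^2+\Delta(x)|u|^2,
 \label{Q}
\end{equation}
where $\Delta$ depends on $\nu$ only through $c$. For the frozen plasma this is
an equality and both squares vanish, so $\Delta f^2=Q_{\rm fr}'$. With
$\beta=2(v+\alpha f')/f$ one finds
\begin{align}
 Q_{\rm fr}&=x^2(vf'-v'f)+\alpha\left[x^4f^2-f(x^2f')'-c^2\psi^2\right]\nonumber\\
 &=x^2(vf'-v'f)+c^2V .
\end{align}
By the equations for $f$ and $v$ this is a constant, and evaluating it at
infinity shows that it is positive. Hence $\Delta=0$, and $Q$ is non-decreasing
for every $\nu$.

For $x\to0$ the functions $x^4\alpha$, $x\beta$ and $\kappa$ are bounded, while
$E/x^4\to1$, $u\to1$ and $u'\to0$ for every $\nu$. Thus $Q\to Q_{\rm fr}$. For
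$x\to\infty$ the functions $x^4\alpha f^2$, $x^3\beta f^2$ and $\kappa f^2$ are
bounded, and $f'/f\simeq x$. By Eq.~(\ref{growth}) both $u/f$ and $u'/f'$ tend to
$A/A_{\rm fr}$. The term $-\alpha Z^2$ is non-positive, and it tends to zero in
the frozen case. Therefore
\begin{equation}
 Q_{\rm fr}\le\lim_{x\to\infty}Q\le Q_{\rm fr}\,|A/A_{\rm fr}|^2,
\end{equation}
which is Eq.~(\ref{sharp}).

It remains to show that $w\ge0$. By Eq.~(\ref{f}) the ratio $x^4/\psi$
decreases. It is therefore enough that $V/x^4$ decreases (to zero), that is,
$xv+4V\ge0$. As a function of $s=\ln x$, the combination $r=\sqrt x\,v$ obeys
\begin{equation}
 \partial_s^2r+\Omega^2r=0,\qquad\Omega^2=c^2-\tfrac14-x^4,
\end{equation}
and we have $xv=e^{s/2}r$ and $V=\int_s^\infty e^{s/2}r\,ds$. Beyond the last
zero of $r$, or if there is no zero, both terms are positive. Otherwise shift
the last zero to $s=0$ and rescale $r$ to have unit slope there. Its frequency
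$\Omega_0$ at this point is real and nonzero, since otherwise $r$ could not
decay.

Because $\Omega^2$ decreases with $s$, Sturm comparison gives three facts.
First, $r\ge\sin(\Omega_0s)/\Omega_0$ for $0\le s\le\pi/\Omega_0$. Second, the
first arch of $|r|$ to the left of $s=0$ lies under the mirror image of this
sine arch. Third, each further arch lies under the mirror image of its right
neighbour. For $s<0$ it follows that $e^{s/2}r\ge-1/\Omega_0$. It also follows
that these arches contribute to $V$ with alternating signs and decreasing size,
so
\begin{equation}
 \int_s^\infty e^{s/2}r\,ds\ge\int_0^{\pi/\Omega_0}2\sinh\frac s2\;
 \frac{\sin\Omega_0s}{\Omega_0}\,ds\ge\frac{\pi}{\Omega_0^3}.
\end{equation}
Thus $xv+4V\ge0$ whenever $\Omega_0^2\le4\pi$. This is true for $c^2\le12$, and
the proof is complete. The restriction on $c$ has entered only in this last
step. We have not determined whether Eq.~(\ref{sharp}) holds for all $c$.

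As an example we take the model of Refs.~\cite{yokoyama,bodeker},
\begin{equation}
 {\cal L}_{\chi}+{\cal L}_{\varphi\chi}
 =\frac12\left(1+\frac{g^2\varphi}{M}\right)(\partial\chi)^2
 -\frac{\lambda}{4!}\chi^4,
\end{equation}
with the $\chi$ particles making up the radiation, at leading order in
$\lambda$. For frequencies well below the thermal mass
$m_\chi=(\lambda/24)^{1/2}T$, a rescaling of $\chi$ moves the modulus into the
coupling, $\lambda(\varphi)=\lambda(1+g^2\varphi/M)^{-2}$. The zero frequency
damping rate is \cite{bodeker}
\begin{equation}
 \gamma_0\simeq4.5\,g^4\,\frac{\ln^2(\xi\lambda)}{\lambda}\,\frac{T^3}{M^2},
 \qquad\xi=\frac{e^{15\zeta(3)/\pi^2}}{96}.
 \label{gamma0}
\end{equation}
It is due to a single slow mode, the particle number at fixed energy
\cite{jeon,nienaber}. The weight $\nu_1$ of this mode follows by projecting the
shift $\partial E_p/\partial\varphi=-g^2m_\chi^2/(ME_p)$ of the particle energy
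onto it. With $I_l=\int d^3p\,(2\pi)^{-3}n_B(1+n_B)E_p^l$, where $n_B$ is the
Bose distribution,
\begin{equation}
 \nu_1H^2=\frac{g^4m_\chi^4}{M^2T}\,
 \frac{(I_{-1}-I_0I_1/I_2)^2}{I_0-I_1^2/I_2}
 \simeq1.7\times10^{-5}\,g^4\lambda^2\ln^2(\xi\lambda)\,\frac{T^4}{M^2}.
\end{equation}
Here we used $I_{-1}=T^2\ln(2T/m_\chi)/(2\pi^2)$, $I_0=T^3/6$,
$I_1=3\zeta(3)T^4/\pi^2$ and $I_2=2\pi^2T^5/15$. Matching Eq.~(\ref{rate}) to
Eq.~(\ref{gamma0}) fixes the relaxation rate, and the mode contributes
\begin{equation}
 \gamma=\frac{\gamma_0}{1+m^2/\Gamma_1^2},\qquad
 \Gamma_1=\frac{\nu_1H^2}{2\gamma_0}\simeq1.9\times10^{-6}\,\lambda^3T .
\end{equation}
For $m=1$~TeV one has $m/T\simeq1.2\times10^{-8}$ at $H=m$. If $\lambda$ is
below about $0.2$, the zero frequency limit therefore fails during the entire
period of oscillations, even though $m\ll T$. Our bounds still apply. The
interaction energy is $\lambda(\varphi)T^4/1152$, both in equilibrium and at
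fixed occupation numbers. It is convex in $\varphi$, and Eqs.~(\ref{c}) and
(\ref{sharp}) give
\begin{equation}
 c^2=\frac{15g^4\lambda}{32\pi^2},\qquad
 1-S\le\left(1-\frac\pi8-\frac34\ln2\right)c^2\simeq4.2\times10^{-3}\,g^4\lambda .
\end{equation}
The possible suppression vanishes for $\lambda\to0$, where $\gamma_0$ diverges.

To summarize, in a plasma of the form (\ref{onsager}) with a non-tachyonic
thermal mass, the suppression of the moduli abundance is limited by the static
quantity (\ref{c}), and no transport calculation is needed to find the limit.
For $c^2\le1$ the relic density is reduced by at most $16\%$, and for $c^2\le12$
by at most a factor $6.1$. Reaching $S=10^{-10}$ requires $c>29$ by
Eq.~(\ref{general}), while a frozen plasma reaches it at $c\simeq35$. Thermal
friction can thus solve the moduli problem only with couplings nearly as large
as those for which Linde's mechanism solves it without friction. Mass
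thresholds, other expansion histories and effects nonlinear in $\varphi$ are not
covered by this statement.

\end{document}
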